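\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\overline{k}}
\newcommand{\cvar}[1]{\mathscr{C}(#1)}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\pH}[1]{{}^{p}\!H^{#1}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\JH}{\operatorname{JH}}
\newcommand{\Db}{\mathrm{D}^b_c}

\title[Generic unramifiedness]{Generic Unramifiedness without the Classification of Negligible Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

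\begin{document}
\begin{abstract}
We give a short proof of Zurbuchen's theorem that all perverse sheaves on connected commutative algebraic groups over finite fields are generically unramified, with the ramified characters confined to a thin set. The original proof passes through a classification of negligible sheaves, a theory of Fourier supports and two propagation theorems. We replace these by one statement about direct images along a torus, which is an elementary consequence of Artin's vanishing theorem.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected commutative algebraic group over a finite field $k$. Extending the work of Katz \cite{Katz} on $\Gm$, Forey, Fres\'an and Kowalski \cite{FFK} study exponential sums indexed by the characters of $G$ through the Tannakian category $\langle M\rangle$ that a perverse sheaf $M$ generates under convolution. They call a character $\chi$ \textit{unramified} for $M$ if $M_\chi$ has the same cohomology with and without supports, concentrated in degree zero, and $N\mapsto H^0(G_{\kb},N_\chi)$ is a fiber functor on $\langle M\rangle$. They call $M$ \textit{generically unramified} if these characters form a generic set \cite[Def.~3.25]{FFK}. This property is a hypothesis in their equidistribution theorems for Frobenius conjugacy classes \cite[Thm.~4.11,~Thm.~4.15]{FFK}, and they verify it in special cases. Zurbuchen \cite{Zur} showed that it always holds. This article gives a simpler proof of his theorem.

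\begin{theorem*}
Every perverse sheaf $M$ on $G$ is generically unramified. More precisely, there is a thin subset $\Delta$ of the group $\cvar{G}$ of $\ell$-adic characters such that the following holds for all $\chi\notin\Delta$.
\begin{enumerate}
\item For $N=M$ and for all $N\in\langle M\rangle$, the map $H^*_c(G_{\kb},N_\chi)\to H^*(G_{\kb},N_\chi)$ is an isomorphism, and both sides are concentrated in degree zero.
\item The functor $N\mapsto H^0(G_{\kb},N_\chi)$ is a fiber functor on $\langle M\rangle$.
\end{enumerate}
\end{theorem*}

This is Theorem \ref{THM_main}. The sheaf $M$ need not be pure or semisimple, and $\chi$ need not have finite order. In our terminology thin sets are always proper (Definition \ref{DEF_thin}).

\subsection{Statements}
Generic vanishing excludes a small set of characters for each single perverse sheaf. The difficulty is to find one small set that serves for the infinitely many sheaves produced from $M$ by convolution, including the negligible ones. Two statements achieve this. We write $\JH(K)$ for the set of \textit{constituents} of a complex $K$, that is, the simple subquotients of its perverse cohomology sheaves over $\kb$.

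\subsubsection{Supports}
Let $T$ be a torus and $\rho\colon T\times X\to X$ the projection. The new ingredient is Theorem \ref{THM_torus}.
\begin{theorem*}
Let $K\to L$ be a morphism of complexes on $T\times X$ and let $P$ be a constituent of $\ker(\pH{i}K\to\pH{i}L)$. Then every constituent of $\rho_!P$ is a constituent of $\ker(\pH{i}\rho_!K\to\pH{i}\rho_*L)$.
\end{theorem*}
In this form the statement is stable under composing projections, so it only has to be checked for $\Gm$. For $L=0$ it shows that the condition $\rho_!K=0$ passes to the constituents of $K$.

\subsubsection{Vanishing theorems}
Let $\Sigma(M)$ be the smallest set of simple perverse sheaves that contains $\JH(M)$ and contains $\JH(P*_!Q)$ whenever it contains $P$ and $Q$. The main theorem follows formally from Theorem \ref{THM_uniform}.
\begin{theorem*}
There is a thin set $\Delta$ such that, for each $P\in\Sigma(M)$, the cohomology $H^*_c(G_{\kb},P_\chi)$ is concentrated in degree zero and has the same dimension for all $\chi\notin\Delta$.
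\end{theorem*}

\subsection{Tannakian categories}
We sketch the argument and then compare it with earlier work.

\subsubsection{Convolution powers}
After an isogeny, $G=T\times A\times U$ is the product of a torus, an abelian variety and a unipotent group. We take the Fourier transform along $U$ and restrict to a dense open set $V\subseteq\widehat U$ that depends only on $M$. Then we fix a single character $\chi$ of $T\times A$, and call a complex \textit{null} if its twist by $\chi$ is killed by $\rho_!$. The theorem on supports and the decomposition theorem show that each convolution power of $M$ is semisimple up to a null complex. So each of its constituents either is null or contributes a direct summand to the cohomology, which the K\"unneth formula computes.

\subsubsection{Earlier work}
Localizing at complexes with vanishing twisted cohomology is an idea of Gabber and Loeser \cite[\S3.9]{GL}. The dichotomy for simple perverse sheaves on $\Gm\times X$ that we use is familiar from the proof that their Mellin transform is $t$-exact (\cite[Thm.~3.4.1]{GL}, see also \cite{LMW}). Bah and Shuddhodan \cite{BS} use their formalism to prove a quantitative form of the main theorem for semisimple sheaves on tori.

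From \cite{Zur} we take the plan of treating $U$ by a Fourier transform, over an open set independent of $\chi$, and the idea of factoring $*_!\to *_*$ through an intermediate extension. Theorem \ref{THM_torus} is a one-sided variant, at a single character, of the criterion for isomorphism in \cite{Zur}. That criterion is derived there from the propagation theorems and the support lemma, which both rest on the classification of negligible sheaves. We need none of these results. The Zariski topology on $\cvar G$, Orgogozo's uniform constructibility theorem, and the comparison of the Gysin map of a Fourier transform with the forget supports map also disappear from the proof. We do not reprove the classification and stratification theorems of \cite{Zur}.

Section \ref{SEC_vanishing} concerns one sheaf at a time and follows known arguments, from \cite[Thm.~2.12,~Prop.~2.13]{FFK} for tori and from \cite[\S2]{KW} for abelian varieties. Like \cite{FFK} and \cite{Zur}, we quote Weissauer's vanishing theorem \cite{Wei}.

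\vspace*{2.5mm}
\begin{center}\textbf{Notations and Conventions}\end{center}
\vspace*{1.5mm}
\begin{itemize}
\item We write $k_n\subseteq\kb$ for the extension of degree $n$ of $k$, and fix a prime $\ell$ different from the characteristic $p$. Groups are smooth, connected and commutative. Until Section \ref{SUBSEC_fiber}, varieties and sheaves are over $\kb$, and Tate twists are omitted unless weights are involved.
\item $\Db(X)$ is the constructible derived category with coefficients in $\Ql$. All functors are derived. Truncations and amplitudes are perverse.
\item A complex is \textit{arithmetic} if it has a model over a finite field. It is \textit{semisimple} if it is a direct sum of shifts of simple perverse sheaves.
\item For a triangulated functor $\Phi$ we have $\JH(\Phi K)\subseteq\bigcup_{P\in\JH(K)}\JH(\Phi P)$. We use this without comment.
\item $T=\Gm^r$ is a torus, $A$ an abelian variety, $S=T\times A$, and $U$ a unipotent group. We put $\overline T=(\mathbb P^1)^r$ and $\overline S=\overline T\times A$. Open immersions induced by $T\subseteq\overline T$ are denoted $j$.
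\item If $m$ is the group law, then $K*_?L=m_?(K\boxtimes L)$. We write $M^{*n}$ for the $n$-th power under $*_!$, $\delta$ for the unit, and $K^\vee=\mathrm{inv}^*\DD K$.
\end{itemize}

\section{Preliminaries}
This section fixes the language and lists the general theorems that we quote.

\subsection{Characters}
The Lang isogenies exhibit $\Pi(G)=\varprojlim G(k_n)$, the limit along the traces, as a quotient of $\pi_1(G_{\kb})$. A \textit{character} is a continuous morphism from $\Pi(G)$ to the multiplicative group of a finite extension of $\mathbb Q_\ell$ in $\Ql$. The group $\cvar G$ of characters is contravariant in $G$, compatible with products, and unchanged by finite extensions of $k$. A character $\chi$ defines a rank one lisse sheaf $\SL_\chi$, trivialized at the origin, with $m^*\SL_\chi=\SL_\chi\boxtimes\SL_\chi$. For a complex $K$ on a variety over $G$, we write $K_\chi$ for its twist by the pullback of $\SL_\chi$.

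Let $\widehat G(k_n)\subseteq\cvar G$ be the dual of $G(k_n)$. A set of characters is \textit{generic} if it omits $O(|k_n|^{\dim G-1})$ elements of $\widehat G(k_n)$. The characters of a unipotent group $U$ are the $\kb$-points of its Serre dual $\widehat U$, and those of $U(k_n)$ are the $k_n$-points. Here $\widehat U$ is a unipotent group of the same dimension as $U$, functorial up to radicial isogeny \cite{Saibi}.

\begin{definition}\label{DEF_thin}
Let $U$ be the maximal connected unipotent subgroup of $G$. A subset of $\cvar G$ is \textit{thin} if it is a finite union of sets of the form
\[
\{\chi : \chi|_B=\nu\}\qquad\text{or}\qquad\{\chi : \chi|_U\in Z\},
\]
where $B\subseteq G_{\kb}$ is a nonzero semiabelian subvariety, $\nu\in\cvar B$, and $Z\subsetneq\widehat U$ is closed.
\end{definition}
Such sets are proper thin subsets in the sense of \cite{Zur}. The following routine facts are checked in the appendix.

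\begin{lemma}\label{LEM_char}
Let $q\colon G\to G'$ be a surjective group morphism.
\begin{enumerate}
\item The kernel of $q^*\colon\cvar{G'}\to\cvar G$ is finite.
\item If $q$ is an isogeny, then $q^*$ is surjective and maps each thin set into a thin set.
\item The complement of a thin set is generic, and in particular nonempty.
\end{enumerate}
\end{lemma}

\subsection{Fourier transform}\label{SUBSEC_FT}
Let $G=S\times U$ and $u=\dim U$. Let $\SL$ be the universal character sheaf on $U\times\widehat U$. For $K\in\Db(G)$ put
\[
\widehat K=\mathrm{pr}_{13!}(\mathrm{pr}_{12}^*K\otimes\mathrm{pr}_{23}^*\SL)\in\Db(S\times\widehat U).
\]
The functor $K\mapsto\widehat K[u]$ is a $t$-exact equivalence \cite{Saibi}, and it preserves arithmetic complexes. For $V\subseteq\widehat U$ open, let $\pi\colon S\times V\to V$ be the projection, and let $K\circledast L=m_!(K\boxtimes_VL)$ be the convolution on $S\times V$ relative to $V$. Proper base change and the K\"unneth formula give
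\[
\widehat{K*_!L}\cong\widehat K\circledast\widehat L,\qquad
\pi_!(\widehat K_\chi)_\psi\cong R\Gamma_c(G,K_{(\chi,\psi)})
\]
for $\chi\in\cvar S$ and $\psi\in\widehat U(\kb)$.

\subsection{Perverse sheaves}\label{SUBSEC_facts}
\subsubsection{Weights}
The constituents of an arithmetic complex are arithmetic. A simple arithmetic perverse sheaf has a pure model of any prescribed integral weight (\cite[\S VII]{Laf}, \cite[\S1]{Del}). Perverse cohomology, intermediate extensions and proper direct images preserve purity, and a complex with a pure model is semisimple \cite[\S\S5.1--5.4]{BBD}.

\begin{lemma}\label{LEM_factor}
Let $g\colon X\to Y$ be a morphism and suppose $B\in\Db(X)$ has a pure model. Then $g_!B\to g_*B$ factors through a semisimple complex.
\end{lemma}
\begin{proof}
As $B\cong\bigoplus_i\pH{i}(B)[-i]$, we may assume that $B$ is perverse. Write $g=\overline g h$ with $h$ an open immersion and $\overline g$ proper. The map factors through $\overline g_*h_{!*}B$.
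\end{proof}

\subsubsection{Local acyclicity}
We abbreviate ``universally locally acyclic'' to ULA. Let $V$ be smooth of dimension $u$, and put $\DD_V=\DD(-)(-u)[-2u]$ on varieties over $V$. See \cite[Th.~finitude,~Appendice]{SGA}, \cite[\S2]{LZ} and, for $\Ql$-coefficients, \cite[\S3]{HS} for the following facts.
\begin{enumerate}
\item[(A1)] Being ULA over $V$ is preserved by cones, direct summands, twists by lisse sheaves and proper direct images. A complex on $V$ that is ULA over $V$ has lisse cohomology sheaves.
\item[(A2)] If $K$ is ULA over $V$, then $\DD_V(K\boxtimes_VL)\cong\DD_VK\boxtimes_V\DD_VL$. This holds over finite fields as well.
\item[(A3)] Let $Z\to V$ be smooth and let $h$ be the inclusion of the complement of a relative normal crossings divisor. If $E$ is lisse and tame along the divisor, then $h_!E$ is ULA over $V$.
\end{enumerate}

\subsubsection{Euler characteristics}
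For $\chi\in\cvar S$, the sheaf $\SL_\chi$ has rank one and is tame along $\overline S-S$. By a theorem of Deligne \cite[\S2]{Ill}, the Euler characteristic of $H^*_c(S,K_\chi)$ is therefore independent of $\chi$, for every $K\in\Db(S)$.

\section{Vanishing theorems}\label{SEC_vanishing}
Here we treat a single sheaf over a base. The open subset of the base must not depend on the character.

\subsection{Tori}
\begin{proposition}\label{PROP_tori}
Let $X\to Y$ be a morphism with $Y$ irreducible, and let $K\in\Db(T\times X)$. There are a smooth dense open $V\subseteq Y$ and a thin set $\Delta\subset\cvar T$ such that, over $V$, the complex $j_!K_\chi$ is ULA for all $\chi\in\cvar T$, and $j_!K_\chi\to j_*K_\chi$ is an isomorphism for all $\chi\notin\Delta$.
\end{proposition}
\begin{proof}
The assertion passes to shifts, cones and direct summands. We may shrink $Y$. We may also replace it by a generically finite cover, since over a dense open set such a cover is the composite of a radicial map and a finite \'etale map. We use induction on the dimension of the generic fiber of the support of $K$ over $Y$; the case of an empty fiber is trivial. By d\'evissage we may assume that $K$ is the extension by zero of a lisse sheaf $E$ on a smooth connected locally closed $W\subseteq T\times X$ with irreducible geometric generic fiber.

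The reduction of a lattice in $E$ becomes constant on a finite \'etale cover of $W$, and there $E$ has pro-$\ell$ monodromy. Normalize the closure of $W$ in $\overline T\times X$ in this cover, apply de Jong's theorem \cite[Thm.~4.1]{dJ} to a component of the geometric generic fiber, and spread out. After changing $Y$ as above, $Y$ is smooth and we have:
\begin{itemize}
\item a smooth map $Z\to Y$ and a relative strict normal crossings divisor $D=\bigcup D_a$, with complement $h\colon Z^\circ\to Z$;
\item a proper $Y$-morphism $f\colon Z\to\overline T\times X$ that restricts to an alteration $Z^\circ\to W$, such that the pullback $E'$ of $E$ to $Z^\circ$ has pro-$\ell$ monodromy.
\end{itemize}
Over a dense open subset of $W$ the alteration is finite and flat, so there $E$ is a direct summand of the direct image of $E'$. By the induction hypothesis, we may thus replace $K$ by the restriction of $f_*h_!E'$ to $T\times X$. Then $j_!K_\chi=f_*h_!E'_\chi$. The monodromy group of $E'_\chi$ has order prime to $p$, so this complex is ULA by (A3) and (A1).

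Let $\lambda_a\in\mathbb Z^r=\mathrm{Hom}(\Gm,T)$ be the vector of orders along $D_a$ of the coordinates of $T$. The preimage of $(\overline T-T)\times X$ in $Z$ is the union $D'$ of those $D_a$ with $\lambda_a\neq0$. Factor $h$ as $h'\colon Z^\circ\to Z-D'$ followed by $j'\colon Z-D'\to Z$. Since $j_*K_\chi=f_*j'_*h'_!E'_\chi$, it suffices to make $j'_*h'_!E'_\chi$ vanish on $D'$.

The characters of the local monodromy of $E'_\chi$ along $D_a$ are $\varepsilon\cdot\lambda_a^*\chi$, where $\varepsilon$ runs through those of $E'$. Let $\Delta$ be the set of $\chi$ for which one of these finitely many characters, with $\lambda_a\ne0$, is trivial. It is thin by Lemma \ref{LEM_char}(1) applied to $\Gm\to\lambda_a(\Gm)$. Let $\chi\notin\Delta$ and let $z\in D_a\subseteq D'$ be a closed point. By Abhyankar's lemma, on the strict localization at $z$ the sheaf $E'_\chi$ is an iterated extension of sheaves $\bigotimes_bx_b^*\SL_{\nu_b}$, where the $x_b$ are equations of the branches of $D$ and $\nu_a\neq1$. For such a sheaf, the K\"unneth formula writes the stalk of $j'_*h'_!$ at $z$ as a tensor product over the branches. The factor of index $a$ is the cohomology of the inertia group with coefficients in $\nu_a$, which is zero.
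\end{proof}

\subsection{Abelian varieties}
Weissauer's theorem \cite[Vanishing Theorem]{Wei} says that, for an arithmetic perverse sheaf $P$ on $A$, the cohomology $H^*(A,P_\chi)$ is concentrated in degree zero for all $\chi$ outside a thin set. It has a relative form.

\begin{proposition}\label{PROP_abelian}
Let $F$ be an arithmetic perverse sheaf on $A\times X$ and $a\colon A\times X\to X$ the projection. Then $a_*F_\chi$ is perverse for all $\chi\in\cvar A$ outside a thin set.
\end{proposition}
\begin{proof}
Partition $X$ into finitely many smooth connected strata $X_s$ over which $F$ is ULA (Proposition \ref{PROP_tori} with $T$ trivial). The support of the $i$-th cohomology sheaf of $F$ has dimension $\leq-i$. After refining the partition, its fibers over $X_s$ have dimension $\leq-i-\dim X_s$. So for a closed point $x_s\in X_s$, the complex $F|_{A\times x_s}$ has amplitude $\leq-\dim X_s$. Apply Weissauer's theorem to its perverse cohomology sheaves, for one point $x_s$ in each stratum. For $\chi$ outside a thin set, the stalk of $a_*F_\chi$ at $x_s$ then lies in degrees $\leq-\dim X_s$. As $a_*F_\chi$ is lisse on each $X_s$ by (A1), it has amplitude $\leq0$. The same argument for $\DD F$ and $\chi^{-1}$ gives amplitude $\geq0$.
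\end{proof}

\subsection{Semiabelian varieties}
\begin{corollary}\label{COR_semiab}
Let $Y$ be irreducible of dimension $u$, let $F$ be an arithmetic perverse sheaf on $S\times Y$, and let $\pi$ be the projection to $Y$. There are a smooth dense open $V\subseteq Y$ and a thin set $\Delta_S\subset\cvar S$ such that, over $V$ and for all $\chi\notin\Delta_S$:
\begin{enumerate}
\item The complexes $F$ and $j_!F_\chi$ are ULA, and $j_!F_\chi\to j_*F_\chi$ is an isomorphism.
\item The complex $\pi_!F_\chi=\pi_*F_\chi$ is a lisse sheaf placed in degree $-u$.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition \ref{PROP_tori} with $X=A\times Y$ gives (1), because the sheaf attached to $\chi|_A$ is lisse on $\overline S\times Y$. As $\overline S$ is proper, it follows that $\pi_!F_\chi=\pi_*F_\chi$ has lisse cohomology sheaves. By Proposition \ref{PROP_abelian} we can enlarge $\Delta_S$ so that the direct image of $F_\chi$ on $T\times Y$ is perverse. Artin's vanishing theorem \cite[4.1.1,~4.1.2]{BBD} for $T\times Y\to Y$ shows that $\pi_!F_\chi$ has amplitude $\geq0$ and that $\pi_*F_\chi$ has amplitude $\leq0$. This gives (2).
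\end{proof}

\section{Supports}
We now prove the statement that replaces the classification. It involves neither characters nor weights. Let $\rho\colon T\times X\to X$ be the projection. For a morphism $f\colon K\to L$ in $\Db(T\times X)$, let $f_\rho\colon\rho_!K\to\rho_*L$ be the composite of $\rho_!f$ with the forget supports map.

\begin{theorem}\label{THM_torus}
If $P\in\JH(\ker\pH{i}f)$, then $\JH(\rho_!P)\subseteq\JH(\ker\pH{i}f_\rho)$.
\end{theorem}

When $T=\Gm$, the map $\rho$ is affine with fibers of dimension one. Hence $\rho_!$ has amplitude $[0,1]$ and $\rho_*$ has amplitude $[-1,0]$ \cite[4.1.1,~4.1.2,~4.2.4]{BBD}.

\begin{lemma}\label{LEM_Gm}
Let $T=\Gm$ and let $W$ be perverse. Then $\JH(\rho_!P)\subseteq\JH(\pH0\rho_!W)$ for all $P\in\JH(W)$.
\end{lemma}
\begin{proof}
Suppose first that $W$ is simple. If $Q=\pH1\rho_!W$ is zero, there is nothing to show. Otherwise the map $\rho_!W\to Q[-1]$ is adjoint to a nonzero map $W\to\rho^!Q[-1]=\rho^*Q[1]$, which is injective. A perverse subsheaf of $\rho^*Q[1]$ has the form $\rho^*Q'[1]$ \cite[4.2.6.2]{BBD}. So $\rho_!W\cong Q'\oplus Q'[-1]$, and the claim holds.

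In general, choose a simple subobject $W'\subseteq W$ and consider the exact sequence
\[
0\to\pH0\rho_!W'\to\pH0\rho_!W\to\pH0\rho_!(W/W')\to\pH1\rho_!W'.
\]
By the simple case, $\JH(\rho_!W')\subseteq\JH(\pH0\rho_!W)$. The sequence then shows that $\JH(\pH0\rho_!(W/W'))\subseteq\JH(\pH0\rho_!W)$. We conclude by induction on the length of $W$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{THM_torus})]
Suppose $\rho=\rho_2\rho_1$ and the theorem holds for the projections $\rho_1$ and $\rho_2$. Each $Q\in\JH(\rho_{1!}P)$ is then a constituent of $\ker\pH{i}f_{\rho_1}$. Since $(f_{\rho_1})_{\rho_2}=f_\rho$, we get $\JH(\rho_{2!}Q)\subseteq\JH(\ker\pH{i}f_\rho)$, and the theorem holds for $\rho$. So we may assume $T=\Gm$. We may also assume $i=0$.

Put $W=\ker\pH0f$ and define $K'$ by the distinguished triangle
\[
K'\to\tau_{\leq0}K\to\pH0(K)/W\xrightarrow{+}.
\]
Then $K'$ has amplitude $\leq0$ and $\pH0K'=W$. We make three observations.
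\begin{enumerate}
\item The cone of $K'\to K$ has amplitude $\geq0$. So $\pH0\rho_!K'\to\pH0\rho_!K$ is injective.
\item The map $K'\to L$ is zero on $\pH0$, so it factors through $\tau_{\leq-1}L$. As $\pH0\rho_*\tau_{\leq-1}L=0$, the image of the map in (1) lies in $\ker\pH0f_\rho$.
\item As $\pH1\rho_!\tau_{\leq-1}K'=0$, the map $\pH0\rho_!K'\to\pH0\rho_!W$ is surjective.
\end{enumerate}
Thus $\pH0\rho_!W$ is a subquotient of $\ker\pH0f_\rho$, and Lemma \ref{LEM_Gm} finishes the proof.
\end{proof}

\section{Tannakian categories}
We first control the cohomology of all sheaves in the set $\Sigma(M)$ defined in the introduction. The fiber functors are then obtained formally.

\subsection{Convolution}
\begin{theorem}\label{THM_uniform}
Let $M$ be an arithmetic perverse sheaf on $G$. There is a thin set $\Delta\subset\cvar G$ such that, for each $P\in\Sigma(M)$, the cohomology $H^*_c(G,P_\chi)$ is concentrated in degree zero and has the same dimension for all $\chi\notin\Delta$.
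\end{theorem}

\subsubsection{Reduction to a product}
Since $G$ is defined over a finite field, there is an isogeny $q\colon G\to T\times A\times U$ \cite[\S5.3,~\S5.5]{Brion}. The functor $q_*$ is $t$-exact and commutes with $*_!$. Hence $\JH(q_*P)\subseteq\Sigma(q_*M)$ for all $P\in\Sigma(M)$. Moreover $P_{q^*\chi}$ and $(q_*P)_\chi$ have the same cohomology. By Lemma \ref{LEM_char}(2), the theorem for $q_*M$ implies the theorem for $M$. So we assume $G=S\times U$. As $\Sigma(M)$ depends only on $\JH(M)$, we also assume that $M$ is semisimple.

Apply Corollary \ref{COR_semiab} to $\widehat M[u]$ to obtain $V\subseteq\widehat U$ and $\Delta_S\subset\cvar S$. We will prove the theorem with the thin set
\[
\Delta=\{(\chi,\psi) : \chi\in\Delta_S\text{ or }\psi\notin V\}.
\]
From now on, $\widehat K$ denotes the restriction of the Fourier transform to $S\times V$. If $P$ is a simple perverse sheaf with $\widehat P\neq0$, then $\widehat P[u]$ is simple and determines $P$, by intermediate extension. For such $P$ and any $K\in\Db(G)$ we therefore have
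\begin{equation}\label{EQN_JH}
P\in\JH(\pH{i}K)\iff\widehat P[u]\in\JH(\pH{i+u}\widehat K).
\end{equation}
Put $F=\widehat M$, so that $F^{\circledast n}=\widehat{M^{*n}}$.

\subsubsection{Null complexes}
Fix $\chi\notin\Delta_S$, and let $\rho\colon S\times V\to A\times V$ be the projection.
\begin{definition}
A complex $K\in\Db(S\times V)$ is \textit{null} if $\rho_!(K_\chi)=0$.
\end{definition}
Theorem \ref{THM_torus}, applied to $K_\chi\to0$, shows that $K$ is null if and only if its constituents are null. In particular, a morphism with null cone does not change the non-null constituents in any perverse degree. If $K$ is null, then $\pi_!K_\chi=0$, and $K\circledast L$ is null for all $L$ because $\rho_!((K\circledast L)_\chi)\cong\rho_!(K_\chi)\circledast\rho_!(L_\chi)$.

\begin{lemma}\label{LEM_split}
For each $n\geq1$ there are a semisimple complex $L_n$ and a morphism $F^{\circledast n}\to L_n$ with null cone.
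\end{lemma}
\begin{proof}
Let $B=F\boxtimes_V\dots\boxtimes_VF$ on $S^n\times V$ and let $m\colon S^n\times V\to S\times V$ be the group law, so that $F^{\circledast n}=m_!B$. The complex $F$ is semisimple and arithmetic, so it has a model that is pure of weight zero. Then $B$ has weights $\leq0$, and so does $\DD_VB$ by (A2). Hence $B$ is pure. By Lemma \ref{LEM_factor}, the forget supports map factors as
\[
m_!B\xrightarrow{\ f\ }L\to m_*B
\]
with $L$ semisimple.

Let $B_\chi=B\otimes m^*\SL_\chi$. On $\overline S{}^n\times V$ we have $j_!B_\chi=(j_!F_\chi)^{\boxtimes_Vn}$. Corollary \ref{COR_semiab}(1) and (A2) give
\[
\DD_V(j_!B_\chi)\cong(\DD_Vj_*F_\chi)^{\boxtimes_Vn}\cong(j_!\DD_VF_\chi)^{\boxtimes_Vn}.
\]
This complex vanishes outside $S^n\times V$, which means that $j_!B_\chi\to j_*B_\chi$ is an isomorphism. The map $\rho m$ extends to a proper map $\overline S{}^n\times V\to A\times V$. So the forget supports map $(\rho m)_!B_\chi\to(\rho m)_*B_\chi$ is an isomorphism. This map is the composite
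\[
\rho_!((m_!B)_\chi)\xrightarrow{(f_\chi)_\rho}\rho_*(L_\chi)\to\rho_*((m_*B)_\chi),
\]
so $(f_\chi)_\rho$ is injective on perverse cohomology. By Theorem \ref{THM_torus}, the kernel of $\pH{i}f$ is null for every $i$.

Put $L_n=\bigoplus_i\mathrm{im}(\pH{i}f)[-i]$. Since $L$ is semisimple, there is a projection $L\to L_n$ that induces the identity on each $\mathrm{im}(\pH{i}f)$. Its composite with $f$ is surjective on perverse cohomology and has null kernels. So its cone is null.
\end{proof}

Together with \eqref{EQN_JH}, the lemma yields the following.
\begin{corollary}\label{COR_summand}
If $P\in\JH(\pH{i}M^{*n})$, then $\widehat P$ is null or $\widehat P[-i]$ is a direct summand of $L_n$.
\end{corollary}

\begin{lemma}\label{LEM_closed}
If $P\in\Sigma(M)$, then $\widehat P$ is null or $P\in\JH(M^{*n})$ for some $n\geq1$.
\end{lemma}
\begin{proof}
The constituents of $M$ have this property. Suppose that $P$ and $Q$ have it, and let $R\in\JH(P*_!Q)$ be such that $\widehat R$ is not null. Then $\widehat R[u]$ is a constituent of $\widehat P\circledast\widehat Q$, so neither $\widehat P$ nor $\widehat Q$ is null. By Corollary \ref{COR_summand} they are, up to shift, direct summands of some $L_a$ and $L_b$. Hence $\widehat R[u]\in\JH(L_a\circledast L_b)$. Both morphisms
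\[
F^{\circledast a}\circledast F^{\circledast b}\to L_a\circledast F^{\circledast b}\to L_a\circledast L_b
\]
have null cones, so $\widehat R[u]\in\JH(F^{\circledast(a+b)})$. By \eqref{EQN_JH} we get $R\in\JH(M^{*(a+b)})$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{THM_uniform})]
We now let $\chi\notin\Delta_S$ vary. Let $P\in\Sigma(M)$, and recall that the stalk of $\pi_!\widehat P_\chi$ at $\psi\in V$ is $R\Gamma_c(G,P_{(\chi,\psi)})$. If $P$ is not a constituent of any $M^{*n}$, then Lemma \ref{LEM_closed} gives $\pi_!\widehat P_\chi=0$ for every $\chi\notin\Delta_S$, and we are done.

Otherwise, choose $n$ and $i$ with $P\in\JH(\pH{i}M^{*n})$. For every $\chi\notin\Delta_S$, Corollary \ref{COR_summand} shows that $\pi_!\widehat P_\chi[-i]$ is a direct summand, possibly zero, of
\[
\pi_!((L_n)_\chi)\cong\pi_!((F^{\circledast n})_\chi)\cong(\pi_!F_\chi)^{\otimes n}.
\]
By Corollary \ref{COR_semiab}(2), this is a lisse sheaf in degree zero. So $\pi_!\widehat P_\chi$ is a lisse sheaf on the connected variety $V$, placed in degree $-i$. Up to sign, its rank is the Euler characteristic of $H^*_c(S,(\widehat P|_{S\times\psi})_\chi)$ for any $\psi\in V$, which does not depend on $\chi$.

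It remains to see that $i=0$ if this rank is not zero. Apply Corollary \ref{COR_semiab}(2) to $\widehat P[u]$. Two thin sets do not cover $\cvar S$, so there is some $\chi\notin\Delta_S$ for which $\pi_!\widehat P_\chi$ lies in degree zero on a dense open subset of $V$. Hence $i=0$.
\end{proof}

\subsection{Fiber functors}\label{SUBSEC_fiber}
Sheaves now live on $G$ over $k$. Their constituents and their cohomology are still taken over $\kb$. The same argument applies to the geometric category $\langle M_{\kb}\rangle$.

We recall the construction of \cite[Ch.~3]{FFK}. A perverse sheaf $N$ is \textit{negligible} if $H^*_c(G_{\kb},N_\chi)=0$ for a generic set of $\chi$. A complex is negligible if its perverse cohomology sheaves are. The negligible complexes form a thick subcategory, stable under $(-)^\vee$ and under both convolutions with any complex. The quotient $\overline{\mathbf D}$ has a $t$-structure whose heart $\overline{\mathbf P}$ is the corresponding Serre quotient of the category of perverse sheaves \cite[Prop.~3.6.1]{GL}. This heart is stable under $*_!$ and is a Tannakian category with unit $\delta$. Each of its objects is identified with its unique representative without nonzero negligible subobjects or quotients, which is a subquotient of any other representative. The category $\langle M\rangle$ is the Tannakian subcategory generated by the image of $M$.

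The dual of $N$ in $\overline{\mathbf P}$ is $N^\vee$. The evaluation map
\[
\mathrm{ev}\colon N*_!N^\vee\to\delta
\]
is restriction to the stalk $R\Gamma_c(G_{\kb},N\otimes\DD N)$ at the origin, followed by the trace. Indeed, this is the counit at $\delta$ of the adjunction between $N*_!-$ and $N^\vee*_*-$, and the adjunction descends to $\overline{\mathbf D}$.

\begin{theorem}\label{THM_main}
Let $M$ be a perverse sheaf on $G$. There is a thin set $\Delta\subset\cvar G$ such that for all $\chi\notin\Delta$:
\begin{enumerate}
\item For $N=M$ and for all $N\in\langle M\rangle$, the map $H^*_c(G_{\kb},N_\chi)\to H^*(G_{\kb},N_\chi)$ is an isomorphism, and both sides are concentrated in degree zero.
\item The functor $N\mapsto H^0(G_{\kb},N_\chi)$ is a fiber functor on $\langle M\rangle$.
\end{enumerate}
In particular, $M$ is generically unramified.
\end{theorem}
\begin{proof}
Let $\Delta$ be given by Theorem \ref{THM_uniform} for $M\oplus M^\vee\oplus\delta$. Its complement is generic by Lemma \ref{LEM_char}(3). Let $\mathscr D$ be the category of complexes whose constituents lie in $\Sigma(M\oplus M^\vee\oplus\delta)$, and $\mathscr P$ the category of its perverse objects. Then $\mathscr D$ is triangulated and stable under truncations and $*_!$, and $\mathscr P$ is stable under subquotients.

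Let $\overline{\mathscr D}$ be the quotient of $\mathscr D$ by its negligible objects, and let $\overline{\mathscr P}$ be its heart, the Serre quotient of $\mathscr P$. The functor $\overline{\mathscr D}\to\overline{\mathbf D}$ is symmetric monoidal and $t$-exact, and kills no nonzero object. So $\overline{\mathscr P}$ is stable under $*_!$. Since $\mathscr P$ is stable under subquotients, $\overline{\mathscr P}\to\overline{\mathbf P}$ is fully faithful and its image is stable under subquotients. Therefore $\langle M\rangle$ is a tensor subcategory of $\overline{\mathscr P}$, and the distinguished representatives of its objects lie in $\mathscr P$.

Fix $\chi\notin\Delta$. The functor $\omega(K)=R\Gamma_c(G_{\kb},K_\chi)$ is symmetric monoidal by the K\"unneth formula. By Theorem \ref{THM_uniform} it is $t$-exact on $\mathscr D$, and for $N\in\mathscr P$ the dimension of $\omega(N)$ is the same for all $\chi\notin\Delta$. Hence $\omega(N)=0$ if and only if $N$ is negligible. So $\omega$ factors through $\overline{\mathscr D}$ and induces an exact faithful tensor functor from $\overline{\mathscr P}$ to vector spaces. This proves (2) with $H^0_c$ in place of $H^0$, and it remains to prove (1).

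Let $N$ be as in (1). Both $N$ and $N^\vee$ lie in $\mathscr P$. A tensor functor preserves duals, so $\omega(\mathrm{ev})$ is a perfect pairing. By the description of $\mathrm{ev}$, it is the cup product
\[
H^*_c(G_{\kb},N_\chi)\otimes H^*_c(G_{\kb},\DD(N_\chi))\to\Ql .
\]
This pairing is obtained from the perfect pairing of Poincar\'e duality by applying $H^*_c(G_{\kb},N_\chi)\to H^*(G_{\kb},N_\chi)$ to the first factor. So this map is an isomorphism. Its source is concentrated in degree zero because $N\in\mathscr P$.
\end{proof}

\begin{remark}
In \cite{Zur}, the word unramified also names an auxiliary condition on $M$ alone: near the given character, its Fourier--Mellin transforms with and without supports agree and are lisse and perverse. This condition also holds outside a thin set, by Corollary \ref{COR_semiab} applied to the Fourier transform of $q_*M$ and Lemma \ref{LEM_char}(2).
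\end{remark}

\section{Appendix}
\begin{proof}[Proof (Lemma \ref{LEM_char})]
For (1) and (2) we may assume that $q$ is defined over $k$. By Lang's theorem, the order of the cokernel of $G(k_n)\to G'(k_n)$ is at most the number of geometric components of $\ker q$. So the image of $\Pi(G)$ in $\Pi(G')$ is open, which proves (1).

If $\ker q$ is finite, the trace $(\ker q)(k_{nm})\to(\ker q)(k_n)$ is zero for sufficiently divisible $m$. Then $\Pi(G)$ is an open subgroup of $\Pi(G')$, and its characters extend because $\Ql^{\times}$ is divisible. A nonzero semiabelian subvariety $B'$ of $G'_{\kb}$ is the image of one, $B$, of $G_{\kb}$, and $q^*$ maps $\{\chi|_{B'}=\nu\}$ into $\{\chi|_B=q^*\nu\}$. On the duals of the unipotent parts, $q^*$ is a morphism of varieties of the same dimension, so it maps a proper closed subset into a proper closed subset. This proves (2).

For (3), note that if $H$ is a connected subgroup defined over $k_n$, then the fibers of $\widehat G(k_n)\to\widehat H(k_n)$ have $O(|k_n|^{\dim G-\dim H})$ elements. Taking $H=U$ settles the sets $\{\chi|_U\in Z\}$, since $Z$ contains $O(|k_n|^{\dim U-1})$ points of $\widehat U(k_n)$. For a set $\{\chi|_B=\nu\}$, let $B_1,\dots,B_s$ be the conjugates of $B$ over $k_n$ and let $H$ be their sum. Only finitely many such families occur as $n$ varies. The ratio of two characters in $\widehat G(k_n)$ that restrict to $\nu$ is invariant under the Frobenius of $k_n$ and trivial on $B$, hence trivial on every $B_i$. By (1) applied to $\prod B_i\to H$, the restrictions to $H$ of such characters take a bounded number of values. As $\dim H\geq1$, there are $O(|k_n|^{\dim G-1})$ such characters.
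\end{proof}

\end{document}
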